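\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pf}{\noindent{\bf Proof.}\quad}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf The logarithmic Sobolev inequality and the spectrum\\ for Bessel bridges of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad Let $\delta>0$, $a,b\ge0$, and let $\mu$ be the law of the $\delta$-dimensional Bessel bridge from $a$ to $b$ on $[0,1]$. For $\delta<3$ this measure is not log-concave. We prove that the bilinear form
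\[
\cE(F,G)=\frac12\int\langle\nabla F,\nabla G\rangle_{L^2(0,1)}\,d\mu
\]
satisfies a logarithmic Sobolev inequality for every $\delta>0$, with a constant independent of $a$ and $b$. Its generator has discrete spectrum, and the $j$-th eigenvalue is of exact order $(\log j)^3$. The associated diffusion is the Dirichlet form version of the Bessel SPDE. We show that it has transition densities, converges exponentially fast in total variation from quasi-every starting point, and is strong Feller outside sets of arbitrarily small capacity.

\section{Introduction}

For $\delta>0$, put $\nu=\delta/2-1$ and $m(dx)=x^{\delta-1}dx$. The Bessel process of dimension $\delta$, instantaneously reflected at $0$ when $\delta<2$, has the transition density
\[
p_t(x,y)=\frac1t(xy)^{-\nu}e^{-(x^2+y^2)/2t}I_\nu(xy/t)
\]
with respect to $m$. This function extends to a positive continuous function of $x,y\ge0$. For a compact interval $I$ and $a,b\ge0$, let $\mu^I_{a,b}$ be the law of the bridge from $a$ to $b$ on $I$. We omit the superscript when $I=[0,1]$. Set
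\[
\cF(I)=\{F(X)=f(\langle h_1,X\rangle,\dots,\langle h_d,X\rangle):
h_i\in L^\infty(I),\ f\in C_b^\infty(\mathbb R^d),\ d\ge1\},
\]
where $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(I)$ and $\|\cdot\|$ will denote its norm. The gradient of $F$ is $\nabla F=\sum_i\partial_if\,h_i$. For a probability measure $\mu$ we write $\mu(F)=\int F\,d\mu$ and
\[
\Ent_\mu(F^2)=\mu(F^2\log F^2)-\mu(F^2)\log\mu(F^2).
\]

The gradient dynamics of $\mu_{a,b}$ is formally given by the Bessel SPDE
\begin{equation}\label{spde}
\partial_tu=\frac12\partial_r^2u+\frac{\kappa}{2u^3}+\xi,\qquad
\kappa=\frac{(\delta-1)(\delta-3)}4,
\end{equation}
where $\xi$ is space-time white noise. Zambotti \cite{Z1,Z2} established this correspondence for $\delta\ge3$; at $\delta=3$ the drift is replaced by a reflection at $0$. In that range $\mu_{a,b}$ is a limit of log-concave perturbations of the Brownian bridge. Convexity then yields the logarithmic Sobolev inequality, exponential ergodicity and the strong Feller property. The general theory for log-concave measures is developed in \cite{ASZ} and \cite{AGSS}.

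For $\delta<3$ the convexity is lost. Elad Altman and Zambotti \cite{EZ} found integration by parts formulae in which the drift of (\ref{spde}) is expressed by renormalized local times. The dynamics was constructed for $\delta=1$ in \cite{EZ} and for $\delta=2$ in \cite{E2}, with zero boundary values. In these two cases the bridge is the modulus of a Brownian bridge and inherits the Gaussian functional inequalities. When $\delta\ge1$ and $b=0$, the bridge solves an equation with decreasing drift, so one can also approach the logarithmic Sobolev inequality by the martingale method of \cite{CHL}. Neither structure is present for $\delta<1$, where even the derivative of the one-dimensional Bessel flow blows up (\cite{E1}). We know of no published result on the spectral gap or the smoothing of the dynamics in that range. The strong Feller property for $\delta<3$ is posed as an open problem in \cite{EZ}.

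Our purpose is to show that the logarithmic Sobolev inequality holds in every dimension $\delta>0$, uniformly in the boundary values, and to determine the growth of the spectrum. As a consequence we obtain the strong Feller property outside sets of arbitrarily small capacity. We do not prove it at every initial condition, so the question in \cite{EZ} is answered only in this weaker form. We work with the diffusion given by the Dirichlet form and do not identify its drift. The constants come from a compactness argument and are not explicit.

Section 2 contains the logarithmic Sobolev inequality. We first prove it up to an error made of conditional entropies on short intervals, and then remove the error by scaling. The main difficulty is that, for $\delta<2$, derivatives along the excursions do not see functions of the zero set. We deal with these by deleting the zeros one cluster at a time. Recursion over scales and factorization of the entropy into even and odd parts are familiar from spin systems (\cite{LY}, \cite{Ce}, \cite{CP}). The principle that a defective inequality and irreducibility give a spectral gap is also known (\cite{Mi}), although we need a uniform version with error terms. Section 3 treats the spectrum and the transition probabilities.

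\section{The logarithmic Sobolev inequality}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\delta$, and $C_N$ may also depend on $N$.

\begin{thm}\label{lsi}
For every $\delta>0$ there is $C_\delta<\infty$ such that, for all compact intervals $I$, all $a,b\ge0$ and all $F\in\cF(I)$,
\[
\Ent_{\mu^I_{a,b}}(F^2)\le C_\delta|I|^2\,\mu^I_{a,b}(\|\nabla F\|^2).
\]
\end{thm}

The proof is given at the end of the section, after five lemmas and a proposition.

We use the following classical facts (\cite[Chapter XI]{RY}, \cite{PY}). Bessel bridges satisfy Brownian scaling and are reversible in time. Given the path outside the interior of an interval $B$, the path on $B$ is a Bessel bridge. Let $g_t$ be the centered Gaussian density with variance $t$, and put $\sigma=(\delta-1)/2$. Then
\begin{equation}\label{kernel}
p_t(x,y)=g_t(x-y)\,t^{-\sigma}\psi(xy/t),\qquad
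\psi(z)=\sqrt{2\pi}\,z^{-\nu}e^{-z}I_\nu(z).
\end{equation}
The function $\psi$ is positive and continuous on $[0,\infty)$, and $z^\sigma\psi(z)\to1$ as $z\to\infty$.

Let $\Omega_B=\{X>0\ \text{on}\ B\}$ and let $W^B_{x,y}$ be the law of the Brownian bridge. For $x,y>0$ and $T=|B|$, we have on $\Omega_B$
\begin{equation}\label{abs}
p_T(x,y)\,\mu^B_{x,y}(dX)=(xy)^{-\sigma}g_T(x-y)
\exp\Big(-\frac\kappa2\int_BX^{-2}dr\Big)W^B_{x,y}(dX).
\end{equation}
The probability $q_T(x,y)=\mu^B_{x,y}(\Omega_B)$ equals $1$ if $\delta\ge2$. If $\delta<2$, then
\begin{equation}\label{q}
q_T(x,y)=\frac{I_{-\nu}(xy/T)}{I_\nu(xy/T)}\asymp\min\{1,(xy/T)^{2-\delta}\}.
\end{equation}

Following Bobkov and G\"otze \cite{BG}, define $\cL_\mu(F)=\sup_{c\in\mathbb R}\Ent_\mu((F+c)^2)$. If $F$ is bounded and $\mu(F)=0$, then
\begin{equation}\label{roth}
2\mu(F^2)\le\cL_\mu(F)\le\Ent_\mu(F^2)+2\mu(F^2).
\end{equation}
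The first inequality follows by letting $c\to\infty$, and the second is Rothaus' lemma \cite{Ro}. We also use the subadditivity of variance and entropy for product measures, and the inequality
\begin{equation}\label{ent}
\mu(F^2U)\le\Ent_\mu(F^2)+\mu(F^2)\log\mu(e^U).
\end{equation}

Now take $\mu=\mu_{a,b}$ and $\cF=\cF([0,1])$, and put
\[
Z(r)=X(r)-a-(b-a)r.
\]
For an interval $B\subset[0,1]$, let $V_B(F)$, $\Ent_B(F^2)$ and $\cL_B(F)$ be the $\mu$-expectations of the variance, the entropy and the functional $\cL$, each computed under the conditional law given the path outside $B$. The first two increase with $B$. Moreover, $2V_B(F)\le\cL_B(F)$ and $\Ent_B(F^2)\le\cL_B(F)$.

The letter $N$ always denotes a power of two with $N\ge4$. We set
\[
B_i=B_i^N=\Big[\frac{i-1}N,\frac{i+1}N\Big],\qquad
S_N(F)=\sum_{i=1}^{N-1}\cL_{B_i}(F).
\]
Let $Y_e$ and $Y_o$ be the vectors of the values $X(i/N)$, $0<i<N$, with $i$ even and odd, respectively. Denote their densities by $\rho_e,\rho_o$ and their joint density by $\rho$, and put
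\[
R_N=\frac{\rho(Y_e,Y_o)}{\rho_e(Y_e)\rho_o(Y_o)}.
\]
Finally, $P_e$ and $P_o$ are the conditional expectations given $Y_e$ and $Y_o$.

\begin{lem}\label{gauss}
The following estimates are uniform in $a,b\ge0$.

{\rm(i)} The density of $X(1/2)$ is at most $Ce^{-(y-(a+b)/2)^2}\omega(y)$, where $\omega(y)=1+y^{\delta-1}1_{\{y<1\}}$.

{\rm(ii)} $\mu(\exp(c\|Z\|_\infty^2))\le2$.

{\rm(iii)} $|\log R_N|\le C_N(1+\|Z\|_\infty^2)$.
\end{lem}

\pf Let $0=t_0<\dots<t_n=1$ be multiples of $1/N$, with $n\ge2$. Write $y_0=a$, $y_n=b$ and $z_i=y_i-a-(b-a)t_i$. By (\ref{kernel}), the density of $(X(t_i))_{0<i<n}$ is within a factor $C_N$ of
\[
g(z)\,A^\sigma\prod_{i=1}^{n-1}\Big(\frac{y_i}{1+y_i}\Big)^{\delta-1},
\qquad
A=\frac{(1+ab)\prod_{i=1}^{n-1}(1+y_i)^2}{\prod_{i=1}^n(1+y_{i-1}y_i)},
\]
where $g$ is the corresponding density for the standard Brownian bridge.

Put $M=a+b$ and $K=1+\max|z_i|$. If $M\le2NK$, all the $y_i$ are at most $3NK$, so $|\log A|\le C_N(1+\log K)$. If $M>2NK$, then $M/(2N)\le y_i\le2M$ for $0<i<n$. In this case $A$ is within a factor $C_N$ of
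\[
\frac{(1+ab)M^2}{(1+aM)(1+bM)}\asymp1.
\]
This proves (i). It also proves (iii), because the factors $y_i/(1+y_i)$ cancel in $R_N$.

The expansion of $Z$ in dyadic tent functions gives
\[
\|Z\|_\infty\le\sum_{k\ge0}2^{-k/2}\max_{j\le2^k}|\zeta_{k,j}|,
\]
where $2^{-k/2}\zeta_{k,j}$ is the deviation of $X$ from its chord at the midpoint of the $j$-th dyadic interval of length $2^{-k}$. By (i) and scaling, $\mu(\exp(\zeta_{k,j}^2/2))\le C$. The $k$-th maximum therefore has sub-Gaussian norm at most $C\sqrt{k+1}$. Summing over $k$ gives (ii).\eop

\begin{lem}\label{fact}
For $F\in\cF$,
\begin{align}
\Ent_\mu(F^2)&\le2S_N(F)+\mu(F^2\log R_N),\label{f1}\\
\mu((F-P_eP_oF)^2)&\le4\sum_iV_{B_i}(F)\le2S_N(F).\label{f2}
\end{align}
\end{lem}

\pf Assume $\mu(F^2)=1$, and let $f_e=P_e(F^2)$, $f_o=P_o(F^2)$. We have $\mu(f_ef_o/R_N)=1$. Applying (\ref{ent}) to $U=\log(f_ef_o/R_N)$ and rearranging, we get
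\[
\Ent_\mu(F^2)\le\mu\Big(F^2\log\frac{F^2}{f_e}\Big)
+\mu\Big(F^2\log\frac{F^2}{f_o}\Big)+\mu(F^2\log R_N).
\]
Given $Y_e$, the paths on the intervals $B_i$ with $i$ odd are independent. Given $Y_o$, the same holds for the $B_i$ with $i$ even together with the two end intervals, which lie in $B_1$ and $B_{N-1}$. Subadditivity of entropy gives (\ref{f1}).

In the same way,
\[
\mu((F-P_eF)^2)+\mu((F-P_oF)^2)\le2\sum_iV_{B_i}(F).
\]
Since $F-P_eP_oF=(F-P_eF)+P_e(F-P_oF)$, this gives (\ref{f2}).\eop

What matters in the next lemma is that the coefficient of $S_N$ is $o(N^2)$.

\begin{lem}\label{lyap}
For all $a,b\ge0$ and $F\in\cF$,
\[
\mu(F^2\|Z\|_\infty^2)\le CN\,S_N(F)+C_N\,\mu(F^2+\|\nabla F\|^2).
\]
\end{lem}

\pf Write $y_i=X(i/N)$ and $d_i=y_{i-1}-2y_i+y_{i+1}$. Let $O_i$ be the uniform distance on $B_i$ between $X$ and its chord, and put $O=1+\max_iO_i$. Then $|d_i|\le2O$. Call $i$ \emph{high} if $\min_{B_i}X>1$, and \emph{low} otherwise. Let $\gamma$ be the maximum of $|d_i|$ over the high indices, or $0$ if there are none. We first show that
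\begin{equation}\label{det}
\|Z\|_\infty\le C(NO+N^2\gamma).
\end{equation}

Suppose that $i\in[2,N-2]$ is low. The chord on $B_i$ is at most $O$ somewhere, so $y_j\le O$ for $j=i-1$ or $j=i+1$. As the path is nonnegative,
\begin{equation}\label{low}
y_i\le2y_j+|d_j|\le4O,\qquad y_{i-1}+y_{i+1}\le10\,O.
\end{equation}
We have $Z(k/N)=-\sum_i\Gamma_id_i$ with $\Gamma_i=(i\wedge k)(N-i\vee k)/N\in[0,N]$. Let $u$ and $v$ be the first and last low indices in $[2,N-2]$. The indices outside $[u,v]$ contribute at most $N^2\gamma+4NO$ to the sum. If there are no such low indices, this bounds the whole sum. Otherwise, summation by parts gives
\[
\sum_{i=u}^v\Gamma_id_i=-y_k1_{\{u\le k\le v\}}
+\Gamma_vy_{v+1}-\Gamma_{v+1}y_v+\Gamma_uy_{u-1}-\Gamma_{u-1}y_u.
\]
By (\ref{low}), the last four terms are bounded by $CNO$. An index $k\in[u,v]$ is either low or lies between two consecutive low indices, so $y_k\le4O+N^2\gamma$. Finally, $\|Z\|_\infty\le\max_k|Z(k/N)|+O$. This proves (\ref{det}).

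Apply (\ref{ent}) conditionally on the path outside $B_i$. By Lemma \ref{gauss}(ii) and scaling,
\[
N\mu(F^2O_i^2)\le C\big(\Ent_{B_i}(F^2)+\mu(F^2)\big).
\]
Hence $\mu(F^2N^2O^2)\le CNS_N(F)+CN^2\mu(F^2)$.

To estimate $\gamma$, fix the path outside $B_i$, with $y_{i\pm1}>0$. Under the Brownian bridge on $B_i$ we can write $X=X^\perp+sh$. Here $h$ is the tent function of height one, and $s=-d_i/2$ is a centered Gaussian variable of variance $1/(2N)$, independent of $X^\perp$. Gaussian integration by parts gives
\[
E[s^2f(s)^2]\le E[f(s)^2+f'(s)^2]
\]
for bounded Lipschitz $f$. Take
\[
f(s)=F(X)\,\chi\big(\min_{B_i}X\big)\exp\Big(-\frac\kappa4\int_{B_i}X^{-2}dr\Big),
\qquad\chi(x)=(2x-1)^+\wedge1.
\]
The function $f$ vanishes unless $X\ge1/2$ on $B_i$, and there the exponent has bounded derivative in $s$. By (\ref{abs}),
\[
\mu(F^2d_i^2\,1_{\{i\ \text{high}\}})\le C\mu(F^2+\|\nabla F\|^2).
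\]
Summing over $i$ and using (\ref{det}) completes the proof.\eop

The next lemma describes the possible limits as the boundary values vary. For $0<\eta<1/2$, let $\cG_\eta$ be the $\sigma$-algebra generated by the path on $[\eta,1-\eta]$. We call a function \emph{interior} if it is bounded and $\cG_\eta$-measurable for some $\eta$.

\begin{lem}\label{limit}
Let $X$ have the law $\mu_{a_n,b_n}$. Consider the following two cases.

{\rm(a)} $(a_n,b_n)\to(a,b)$. Put $U=X$ and $\mu_\infty=\mu_{a,b}$.

{\rm(b)} $a_n+b_n\to\infty$. Put $U=Z$ and $\mu_\infty=W^{[0,1]}_{0,0}$.

\noindent In either case the law $\mu_n$ of $U$ converges to $\mu_\infty$ in total variation on every $\cG_\eta$.
\end{lem}

\pf In case (a), apply Scheff\'e's lemma to the density of $(X(\eta),X(1-\eta))$.

In case (b), by time reversal and passage to subsequences, we may assume that $b_n\ge a_n$ and that $a_nb_n$ converges in $[0,\infty]$. Write $x=X(\eta)$ and $y=X(1-\eta)$. By (\ref{kernel}) and (\ref{abs}), the part of $\mu_n|_{\cG_\eta}$ on which $X$ is positive on $[\eta,1-\eta]$ has the density
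\[
\frac{\psi(a_nx/\eta)\,\psi(b_ny/\eta)}{\psi(a_nb_n)}
\Big(\frac{xy}{\eta^2}\Big)^\sigma
\exp\Big(-\frac\kappa2\int_\eta^{1-\eta}X^{-2}dr\Big)
\]
with respect to $\mu_\infty$. For fixed $U$, the path $X$ tends to infinity uniformly on $[\eta,1-\eta]$. If $a_nb_n\to\infty$, the density tends to $1$ by the asymptotics of $\psi$. If $a_nb_n$ is bounded, then $a_n\to0$ and $x/(\eta b_n)\to1$, and again the density tends to $1$. Scheff\'e's lemma applies.\eop

We now show that a sufficiently regular function cannot depend on the zero set alone. An interval is called \emph{admissible} if it is closed, is contained in $(0,1)$, and has dyadic rational endpoints.

\begin{lem}\label{zero}
Let $0<\beta<\delta<2$, $\mu=\mu_{a,b}$ and $G\in L^2(\mu)$. Assume the following.

{\rm(i)} For each admissible $B$ there is a function $G_B$ of the path outside $B$ such that $G=G_B$ a.s.\ on $\Omega_B$.

{\rm(ii)} For some $K<\infty$, all $N$ and all integers $L\ge3$,
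\[
\sum_{0<i<N-L}V_{[i/N,(i+L)/N]}(G)\le KL^3N^{\beta-2}.
\]
Then $G=G_B$ a.s.\ for every admissible $B$.
\end{lem}

\pf Fix an admissible interval $[s,t]$ and $0<\theta<1$. Put $\alpha=2-\delta$ and $A=\{X(s)\ge\theta\}$. In this proof constants may also depend on $a,b,s,t,\theta,K$. Take $N$ so large that $s$ and $t$ are grid points, and call the intervals $[i/N,(i+1)/N]$ \emph{cells}.

For grid points $r\in(s,t]$ put $G_r=G_{[s,r]}$ and $Q_r=q_{r-s}(X(s),X(r))$. Put also $G_s=G$ and $Q_s=1$. If $\Phi\ge0$ depends only on the path outside $(s,r)$, then
\begin{equation}\label{delete}
\mu(\Phi)=\mu\big(\Phi\,1_{\Omega_{[s,r]}}/Q_r\big).
\end{equation}
In particular, $G_r=G_{r'}$ a.s.\ on $\Omega_{[r,r']}$.

For a grid interval $B=[r,r']\subset[s,t]$ made of $L\ge3$ cells, let $D_B$ be the event that its first and last cells contain no zero, while each of its other cells contains a zero. If the first and last cells of $[s,t]$ contain no zero, telescoping gives
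\begin{equation}\label{tele}
|G-G_t|\le\sum_{B=[r,r']}|G_r-G_{r'}|\,1_{D_B}.
\end{equation}

\emph{Step 1.} Let $D'$ and $Q'$ be the conditional probabilities of $D_B$ and $\Omega_B$ given the path outside $B$. We claim that
\begin{equation}\label{DQ}
D'\le CL^4Q'.
\end{equation}
Rescale so that the cells have length one. By time reversal we may assume that the endpoint values satisfy $x\le y$. If $xy\ge L$, then $Q'\ge c$. Otherwise $Q'\ge cL^{-2}(xy)^\alpha$ by (\ref{q}), while
\[
D'\le\mu^{[0,L]}_{x,y}\big(q_1(x,X(1))\,q_1(X(L-1),y)\big).
\]
We use (\ref{q}) and Lemma \ref{gauss}(ii). If $y\ge1$, dropping the second factor gives $D'\le Cx^\alpha(y+\sqrt L)^\alpha\le CL(xy)^\alpha$. If $y<1$, keeping both factors gives $D'\le CL^2(xy)^\alpha$. This proves (\ref{DQ}).

\emph{Step 2.} We claim that
\begin{equation}\label{cluster}
\mu(1_A1_{D_B}/Q_r)\le CN^{1-\delta}e^{-cL}.
\end{equation}
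On $A$ we have $1/Q_r\le C(1+X(r)^{-\alpha})$. The functions $p_r(a,\cdot)$, $s\le r\le t$, and $p_{1-t}(\cdot,b)$ are uniformly bounded. By scaling, the left side of (\ref{cluster}) is thus at most
\[
CN^{(\alpha-\delta)/2}\int_0^\infty(1+x^{-\alpha})\,\mathbb P_x(D_L)\,m(dx).
\]
Here $\mathbb P_x$ is the law of the Bessel process, and $D_L$ is the event $D_{[0,L]}$ for cells of length one.

The first zero $\tau$ has the density $c\,x^\alpha u^{-1-\alpha/2}e^{-x^2/2u}$. Hence
\[
\mathbb P_x(1<\tau\le2)\le Cx^\alpha e^{-x^2/4}.
\]
On $D_L$ we have $1<\tau\le2$, and $[\tau,L-1]$ contains no zero-free interval of length two. Under $\mathbb P_0$ the interval $[1,3]$ is zero-free with positive probability. If it is not, we restart the process at its first zero in $[1,3]$. The strong Markov property then gives
\[
\mathbb P_x(D_L)\le Cx^\alpha e^{-x^2/4}e^{-cL}.
\]
Since $(\alpha-\delta)/2=1-\delta$, this proves (\ref{cluster}).

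\emph{Step 3.} Put $w=1_A1_{\Omega_{[s,r]}}/Q_r$, and let $M$ be the conditional mean of $G$ given the path outside $B$. The functions $w$, $M$ and $G_{r'}$ depend only on that part of the path. By (\ref{delete}) and assumption (i),
\begin{align*}
\mu(|G_r-G_{r'}|1_{D_B}1_A)
&=\mu(|G-G_{r'}|1_{D_B}w)\\
&\le\mu(|G-M|1_{D_B}w)+\mu(|G_{r'}-M|D'w)\\
&=\mu(|G-M|1_{D_B}w)+\mu(|G-M|1_{\Omega_B}D'w/Q')\\
&\le V_B(G)^{1/2}\big[\mu(D'w^2)^{1/2}+\mu(D'^2w^2/Q')^{1/2}\big].
\end{align*}
Using (\ref{delete}) again, we have $\mu(D'w^2)=\mu(1_A1_{D_B}/Q_r)$. By (\ref{DQ}) and (\ref{cluster}), the last line is at most
\[
CL^2e^{-cL}N^{(1-\delta)/2}V_B(G)^{1/2}.
\]
For each $L$ there are at most $N$ intervals $B$. By (ii) and the Cauchy--Schwarz inequality, the integral over $A$ of the right side of (\ref{tele}) is at most
\[
C\sum_{L\ge3}L^2e^{-cL}N^{(1-\delta)/2}N^{1/2}(L^3N^{\beta-2})^{1/2}
\le CN^{(\beta-\delta)/2}.
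\]
This tends to zero. Since $X(s),X(t)>0$ a.s., the event on which (\ref{tele}) holds has probability tending to one. Hence $G=G_t$ a.s.\ on $A$. Now let $\theta\downarrow0$.\eop

\begin{pro}\label{step}
There are $K<\infty$ and numbers $A_N\ge0$, of which finitely many are nonzero, such that $\sum_NA_NN^{-2}\le1/16$ and
\begin{equation}\label{one}
\cL_\mu(F)\le K\mu(\|\nabla F\|^2)+\sum_NA_NS_N(F)
\end{equation}
for all $\mu=\mu_{a,b}$ and $F\in\cF$.
\end{pro}

\pf \emph{Step 1: choice of the coefficients.} Combine (\ref{roth}), inequality (\ref{f1}) with $N=16$, Lemma \ref{gauss}(iii), and Lemma \ref{lyap} with $N=N_1$. For centered $F$ we obtain
\begin{equation}\label{defect}
\cL_\mu(F)\le2S_{16}(F)+C_1N_1S_{N_1}(F)+C_2\,\mu(F^2+\|\nabla F\|^2),
\end{equation}
where $C_1$ does not depend on $N_1$. Fix $N_1\ge128C_1$ and $\beta=(\delta\wedge1)/2$. Put
\[
A_N=4\cdot1_{\{N=16\}}+2C_1N_1\,1_{\{N=N_1\}}+c_1N^{2-\beta},
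\]
where $c_1>0$ is so small that $\sum_NA_NN^{-2}\le1/16$. We show that (\ref{one}) holds for some $n$, with $K=n$ and the sum restricted to $N\le n$.

Suppose that it fails for every $n$, with boundary values $(a_n,b_n)$ and a function $F_n$ of mean zero and variance one. Comparison with (\ref{defect}) gives $\cL(F_n)\le\frac12\cL(F_n)+C_2$ for large $n$. Pass to a subsequence covered by Lemma \ref{limit}, and regard $F_n$ as a function of $U$. Then
\begin{equation}\label{bounds}
\Ent_{\mu_n}(F_n^2)\le C,\qquad\mu_n(\|\nabla F_n\|^2)\to0,\qquad
\limsup_nS_N(F_n)\le CN^{\beta-2}.
\end{equation}

For interior $\Phi$ we have $|\mu_n(F_n\Phi)|\le\mu_n(\Phi^2)^{1/2}\to\mu_\infty(\Phi^2)^{1/2}$. Interior functions are dense in the separable space $L^2(\mu_\infty)$. Along a further subsequence there is therefore $G\in L^2(\mu_\infty)$ such that
\begin{equation}\label{weak}
\mu_n(F_n\Phi)\to\mu_\infty(G\Phi)\quad\text{for all interior }\Phi.
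\end{equation}
In particular, $\mu_\infty(G)=0$.

\emph{Step 2: $G\ne0$.} The entropy bound gives $M<\infty$ with $\mu_n(F_n^21_{\{|F_n|>M\}})\le1/2$. Hence $\mu_n(|F_n|)\ge1/(2M)$. By (\ref{f2}) and (\ref{bounds}), we can fix $N$ such that $\mu_n(|P_eP_oF_n|)\ge1/(4M)$ for large $n$.

Let $\phi_n$ be the sign of $P_eP_oF_n$, viewed as a function of the even grid values of $U$. We may assume that $\phi_n\to\phi$ weakly$^*$ in $L^\infty(\mathbb R^{N/2-1})$. Write $P_o^n$ and $P_o^\infty$ for conditional expectation given the odd values under $\mu_n$ and $\mu_\infty$. The conditional laws of the even values have densities, so $P_o^\infty\phi_n\to P_o^\infty\phi$ almost surely. By Lemma \ref{limit}, $\mu_n(|P_o^n\phi_n-P_o^\infty\phi_n|)\to0$. All these functions are bounded by one, so $\mu_n((P_o^n\phi_n-P_o^\infty\phi)^2)\to0$. Consequently
\[
\frac1{4M}\le\mu_n(F_n\,P_o^n\phi_n)\longrightarrow\mu_\infty(G\,P_o^\infty\phi),
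\]
and $G\ne0$.

\emph{Step 3: $G$ does not depend on the positive parts of the path.} Let $B$ be admissible. In case (b) of Lemma \ref{limit}, let $\Omega_B$ stand for the whole path space. Let $h$ be continuous, piecewise linear and supported in $B$, with dyadic nodes and rational values there. Let $\Phi$ be an interior function for which there is $M$ with the following property: $\Phi$ vanishes unless $|U|\le M$ on $B$ and, in case (a), $U\wedge(U+h)\ge1/M$ on $B$.

By (\ref{abs}) and the Cameron--Martin formula, for $0\le t\le1$ and large $n$,
\[
\mu_n\big(\Psi(U+th)\Phi(U)\big)=\mu_n\big(\Psi(U)\Phi(U-th)J_{n,t}(U)\big),
\]
where
\[
\log J_{n,t}=t\int h'\,dU-\frac{t^2}2\|h'\|^2
+\frac\kappa2\int_B\big(X^{-2}-(X-th)^{-2}\big)dr.
\]
The integral $\int h'dU$ is a finite linear combination of values of $U$ in $B$. On the support of $\Phi(\cdot-th)$, the functions $J_{n,t}$ are thus uniformly bounded, and they converge uniformly to the corresponding density for $\mu_\infty$. Integrating the derivative of $F_n(U+th)$ in $t$, we get
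\[
\big|\mu_n\big((F_n(U+h)-F_n(U))\Phi(U)\big)\big|
\le C(h,\Phi)\,\mu_n(\|\nabla F_n\|)\to0.
\]
By (\ref{weak}), $G(U+h)=G(U)$ for almost every $U$ such that $U$ and $U+h$ belong to $\Omega_B$.

Fix the path outside $B$. On $\Omega_B$ the conditional law is equivalent to a Brownian bridge. Every path of that bridge is moved into $\Omega_B$ by one of the countably many shifts $h$. Hence $G|_{\Omega_B}$ extends to a function of the Brownian bridge which is a.s.\ invariant under all these shifts. It is constant by Kolmogorov's zero-one law, applied to the coefficients of the expansion in tent functions. So $G$ satisfies assumption (i) of Lemma \ref{zero}.

\emph{Step 4: $G=0$.} We claim that $G$ is a function of the path outside $B$, for every admissible $B$. In case (b), and in case (a) with $\delta\ge2$, this follows from Step 3, since $\mu_\infty(\Omega_B)=1$.

Consider case (a) with $\delta<2$. The conditional law on $B$ is then the same for all $n$. Apply (\ref{weak}) to interior functions with zero conditional mean. This gives $V_B(G)\le\liminf_nV_B(F_n)$.

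If $L\le N/4$, choose a power of two $N'$ with $L/N\le1/N'<2L/N$. Each interval $[i/N,(i+L)/N]$ lies in some $B_j^{N'}$, and each $B_j^{N'}$ contains at most $4L$ of them. Assumption (ii) of Lemma \ref{zero} then follows from (\ref{bounds}). For $L>N/4$ it follows from $V_B(G)\le1$. Lemma \ref{zero} now proves the claim.

For interior $\Phi$, and dyadic $s,t$ close to $0$ and $1$, the claim gives
\[
\mu_\infty(G\Phi)=\mu_\infty\big(G\,\mu_\infty(\Phi\mid U(s),U(t))\big).
\]
As $s\downarrow0$ and $t\uparrow1$, the conditional expectation tends boundedly to $\mu_\infty(\Phi)$, by continuity of the transition densities and Scheff\'e's lemma. Hence $\mu_\infty(G\Phi)=0$. Thus $G=0$, which contradicts Step 2.\eop

\noindent{\bf Proof of Theorem \ref{lsi}.}\quad Put $[F]=\sup_X\|\nabla F(X)\|_\infty$, which is finite for $F\in\cF(I)$. Call $(\Lambda,\varepsilon)$ \emph{valid} if
\begin{equation}\label{valid}
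\cL_{\mu^I_{a,b}}(F)\le\Lambda|I|^2\mu^I_{a,b}(\|\nabla F\|^2)+\varepsilon|I|^3[F]^2
\end{equation}
for all $I,a,b$ and $F\in\cF(I)$. By scaling it is enough to check this on $[0,1]$.

A centered $F\in\cF$ satisfies $|F|\le[F](\|Z\|_\infty+\mu(\|Z\|_\infty))$. Jensen's inequality gives
\[
\Ent_\mu(F^2)\le\mu(F^2)\log\frac{\mu(F^4)}{\mu(F^2)^2}\le\mu(F^4)^{1/2}.
\]
By (\ref{roth}) and Lemma \ref{gauss}(ii), a pair $(0,C)$ is valid.

Suppose that $(\Lambda,\varepsilon)$ is valid. When the path outside $B_i$ is frozen, $F$ becomes an element of $\cF(B_i)$. Apply (\ref{valid}) on each $B_i$. Almost every point lies in at most two of these intervals, so
\[
S_N(F)\le8N^{-2}\big(\Lambda\mu(\|\nabla F\|^2)+\varepsilon[F]^2\big).
\]
By Proposition \ref{step}, $(K+\Lambda/2,\varepsilon/2)$ is valid. By induction $(2K,2^{-n}C)$ is valid for every $n$. Letting $n\to\infty$ proves the theorem with $C_\delta=2K$.\eop

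\section{The gradient dynamics}

In this section $\mu=\mu_{a,b}$ is regarded as a measure on $H=L^2(0,1)$, and
\[
\cE(F,G)=\frac12\mu(\langle\nabla F,\nabla G\rangle),\qquad F,G\in\cF.
\]
This form is well defined and closable on $L^2(\mu)$, by the one-dimensional disintegration argument of \cite{AR}. Indeed, suppose that $F_n\to0$ in $L^2(\mu)$ and $\nabla F_n\to v$ in $L^2(\mu;H)$. On an interval $B=B_i^N\subset(0,1)$ write $X=X^\perp+sh$, as in Lemma \ref{lyap}. By (\ref{abs}), conditionally on $\Omega_B$, on $X^\perp$ and on the path outside $B$, the variable $s$ has a positive continuous density on an open interval. Along a subsequence, on almost every such line, $F_n\to0$ and $\partial_sF_n\to\langle v,h\rangle$ locally in $L^2$. Hence $\langle v,h\rangle=0$ a.s.\ on $\Omega_B$. Thus $v(X)$ is orthogonal to all dyadic tent functions supported in $\{r\in(0,1):X(r)>0\}$. This open set has full Lebesgue measure, so $v=0$.

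Denote the closure by $(\cE,D(\cE))$, its generator by $L$, and its semigroup by $(T_t)$. Theorem \ref{lsi} extends to $D(\cE)$. It implies the Poincar\'e inequality
\begin{equation}\label{poin}
\Var_\mu(F)\le C_\delta\,\cE(F,F).
\end{equation}
By Gross's theorem \cite{Gr}, there is also $t_0$, depending only on $\delta$, such that
\begin{equation}\label{hyper}
\|T_{t_0}F\|_{L^8(\mu)}\le\|F\|_{L^2(\mu)}.
\end{equation}

\subsection{Growth of the eigenvalues}

\begin{thm}\label{spec}
The spectrum of $-L$ consists of eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, counted with multiplicity. Uniformly in $a,b\ge0$,
\[
c\log^3(1+j)\le\lambda_j\le C\log^3(1+j),\qquad j\ge1.
\]
In particular, $T_t$ is of trace class for every $t>0$.
\end{thm}

This is the same order of growth as for the stochastic heat equation. We need one more estimate on $R_N$.

\begin{lem}\label{hs}
Let $i$ run over the even indices, or over the odd indices, in $[1,N-1]$. Let $h_i\ge0$ be a function of the values $y_{i-1},y_i,y_{i+1}$, where $y_j=X(j/N)$. Suppose that $\mu(h_i^2\mid y_{i-1},y_{i+1})\le K^2$ with $K\ge1$. Then
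\[
\mu\Big(R_N\prod_ih_i\Big)\le(CK)^N.
\]
\end{lem}

\pf Rescale so that the intervals $B_j$ have length one. Let $f_j$ be the conditional density of $y_j$ given $y_{j\pm1}$. The function $\rho R_N$ is the conditional density of $Y_o$ given $Y_e$ times that of $Y_e$ given $Y_o$. Therefore
\[
\mu\Big(R_N\prod_ih_i\Big)=\int\prod_{j=1}^{N-1}f_j\prod_ih_i\,dy.
\]
Put $w_j=y_j-(y_{j-1}+y_{j+1})/2$. Divide the domain into unit cubes with integer vertices. On each cube $w_j$ varies by at most $2$. If $\bar w_j$ is its value at an arbitrary point of the cube, Lemma \ref{gauss}(i) gives $f_j\le Ce^{-\bar w_j^2/2}\omega(y_j)$ on the cube.

Use this bound for the indices that carry no factor $h_j$. For the other indices, the Cauchy--Schwarz inequality bounds the integral of $f_ih_i$ over the unit interval by $CKe^{-\bar w_i^2/4}$. Integrate these variables first and the remaining ones afterwards. Averaging over the point chosen in each cube, we bound the whole integral by
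\[
(CK)^N\int_{\mathbb R^{N-1}}\prod_je^{-w_j^2/4}\,dy.
\]
The affine map $y\mapsto w$ has determinant $N2^{1-N}$, which completes the proof.\eop

\noindent{\bf Proof of Theorem \ref{spec}.}\quad For $\lambda\ge1$, let $E_\lambda$ be the spectral subspace of $-L$ for $[0,\lambda]$, and put $n(\lambda)=\dim E_\lambda$.

\emph{Step 1: a first upper bound.} By (\ref{f2}) and the Poincar\'e inequality on the intervals $B_i$,
\[
\mu((F-P_eP_oF)^2)\le CN^{-2}\cE(F,F),\qquad F\in D(\cE).
\]
For a suitable $N\asymp\sqrt\lambda$, we thus have $\|P_eP_oF\|_{L^2(\mu)}\ge\frac12\|F\|_{L^2(\mu)}$ on $E_\lambda$. The square of the Hilbert--Schmidt norm of $P_eP_o$ equals $\mu(R_N)$. By Lemma \ref{hs},
\begin{equation}\label{crude}
n(\lambda)\le4\mu(R_N)\le e^{C\sqrt\lambda}.
\end{equation}
Hence the spectrum is discrete. Let $(\varphi_j)$ be an orthonormal basis of eigenfunctions, and put $t_1=t_0+1$. By (\ref{hyper}), $\|\varphi_j\|_{L^8(\mu)}\le e^{t_0\lambda_j}$. Therefore
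\begin{equation}\label{diag}
D:=\sum_je^{-2t_1\lambda_j}\varphi_j^2\quad\text{satisfies}\quad
\|D\|_{L^4(\mu)}\le\sum_je^{-2\lambda_j}\le C,
\end{equation}
uniformly in the boundary values.

\emph{Step 2: the sharp upper bound.} Given $Y_e$, the measure $\mu$ is a product of bridge laws on intervals $B$. Let $Q_e$ act on this product as the tensor product of the corresponding semigroups, each run for time $t_1|B|^2$. Define $Q_o$ in the same way. The forms on $B$ have a common countable core on which norms and energies depend measurably on the endpoint values. So these operators and their kernels can be chosen measurably.

Write $Q_e=e^{-H_e}$. The quadratic form of $H_e$ is at most $4t_1N^{-2}\cE$ on $\cF$, and hence on $D(\cE)$. Put $u=64t_1\lambda/N^2$, and let $\Pi_e$ be the spectral projection of $H_e$ for $[0,u]$. Define $\Pi_o$ similarly. For a unit vector $F\in E_\lambda$, both $F-\Pi_eF$ and $F-\Pi_oF$ have norm at most $1/4$. Thus
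\begin{equation}\label{count}
n(\lambda)\le4\|\Pi_e\Pi_o\|_{HS}^2\le4e^{4u}\|Q_eQ_o\|_{HS}^2.
\end{equation}

Let $k_e$ be the kernel of $Q_e$ with respect to $\mu(\cdot\mid Y_e)$, and put
\[
D_e(X')=\int k_e(X,X')^2\mu(dX\mid Y_e(X')).
\]
Then $D_e$ is a product of rescaled copies $D_B$ of the function in (\ref{diag}). Define $k_o$ and $D_o$ likewise. With $e=Y_e(X)$ and $o=Y_o(X'')$, the kernel of $Q_eQ_o$ with respect to $\mu$ is
\[
R_N(e,o)\int k_e(X,X')\,k_o(X',X'')\,\mu(dX'\mid Y_e=e,\,Y_o=o).
\]
By Jensen's inequality,
\[
\|Q_eQ_o\|_{HS}^2\le\mu(R_ND_eD_o)\le\mu(R_ND_e^2)^{1/2}\mu(R_ND_o^2)^{1/2}.
\]
Condition on all the grid values and apply Lemma \ref{hs} with $h_i=\mu(D_{B_i}^2\mid Y_e,Y_o)$. Its hypothesis follows from (\ref{diag}). The two end intervals in $D_o$ contribute bounded factors, also by (\ref{diag}). Hence $\|Q_eQ_o\|_{HS}^2\le C^N$. Choosing $N\asymp\lambda^{1/3}$ in (\ref{count}), we obtain
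\begin{equation}\label{upper}
n(\lambda)\le e^{C\lambda^{1/3}},\qquad\text{and hence}\qquad
\Tr T_t\le e^{C/\sqrt t},\quad0<t\le1.
\end{equation}

\emph{Step 3: the lower bound.} There is $c_0>0$ such that
\begin{equation}\label{anti}
\mu_{x,y}\Big(\exp\Big(-\Big(\int_0^1X\,dr-z\Big)^2\Big)\Big)\le e^{-c_0},
\qquad x,y\ge0,\ z\in\mathbb R.
\end{equation}
Otherwise $\int_0^1U\,dr$, after subtraction of constants, would tend to zero in probability along a sequence as in Lemma \ref{limit}. By that lemma and Lemma \ref{gauss}(ii), its law converges to the law under $\mu_\infty$, which is not a point mass.

Put $k=N/2$, and let $\zeta\in\mathbb R^k$ have the coordinates $\zeta_i=k^{3/2}\int_{B_i}X\,dr$, $i$ odd. These belong to $D(\cE)$ and $\cE(\zeta_i,\zeta_i)=k^2/2$. Consider the set
\[
\Delta=\{(X,X'):|\zeta(X)-\zeta(X')|^2\le c_0k/2\}.
\]
The $\zeta_i$ are independent given $Y_e$, so (\ref{anti}) gives $(\mu\otimes\mu)(\Delta)\le e^{-c_0k/2}$.

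Let $\pi_t\in L^2(\mu\otimes\mu)$ be the kernel of $T_t$. Then
\[
\int|\zeta(X)-\zeta(X')|^2\pi_t\,d(\mu\otimes\mu)
=2\sum_i\mu\big(\zeta_i(\zeta_i-T_t\zeta_i)\big)\le tk^3.
\]
For $t=c_0/(4k^2)$, Markov's inequality and the Cauchy--Schwarz inequality give
\[
\frac14\le\Big(\int_\Delta\pi_t\,d(\mu\otimes\mu)\Big)^2\le e^{-c_0k/2}\,\Tr T_{2t}.
\]
By monotonicity, $\Tr T_t\ge\frac14e^{c/\sqrt t}$ for all small $t$. On the other hand,
\[
\Tr T_t\le n(\lambda)+e^{-t\lambda/2}\Tr T_{t/2}.
\]
Take $\lambda=Kt^{-3/2}$ with $K$ so large that the last term is at most one, by (\ref{upper}). This yields $n(\lambda)\ge e^{c\lambda^{1/3}}$ for large $\lambda$. Together with (\ref{upper}) and (\ref{poin}), it proves the theorem.\eop

\subsection{Transition densities and convergence to equilibrium}

The closure of a closable gradient form on a separable Hilbert space is a quasi-regular, local Dirichlet form (\cite[Chapter IV, Section 4, and Chapter V, Section 1]{MR}). Hence $(\cE,D(\cE))$ is properly associated with a conservative diffusion in $H$ which is reversible for $\mu$. Let $P_t(x,\cdot)$ be its transition probabilities and $\mathrm{Cap}$ its capacity.

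\begin{thm}\label{feller}
For every $\delta>0$ and $a,b\ge0$, there are compact sets $K_1\subset K_2\subset\cdots$ in $H$ with $\mathrm{Cap}(H\setminus K_n)\to0$ and the following properties.

{\rm(i)} For $x\in\bigcup_nK_n$ and $t>0$, the measure $P_t(x,\cdot)$ has a density $\pi_t(x,\cdot)\in L^2(\mu)$.

{\rm(ii)} For $t>0$, the map $x\mapsto P_t(x,\cdot)$ is continuous in total variation on each $K_n$. In particular, $P_tF$ is continuous on $K_n$ for every bounded Borel function $F$.

{\rm(iii)} For each $n$ there is $M_n<\infty$ such that
\[
\sup_{x\in K_n}\|P_t(x,\cdot)-\mu\|_{TV}\le M_ne^{-t/C_\delta},\qquad t\ge1.
\]
\end{thm}

\pf Choose quasi-continuous versions of the $\varphi_j$, with $\varphi_0=1$. The norm of $|\varphi_j|$ in $D(\cE)$ is at most $(1+\lambda_j)^{1/2}$. By Theorem \ref{spec}, the series $\sum_je^{-\lambda_j/k}|\varphi_j|$ converges in $D(\cE)$ for each $k\in\mathbb N$. By \cite[Chapter III, Proposition 3.5]{MR}, a subsequence of its partial sums converges quasi-uniformly. The whole sequence does so by monotonicity.

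We can therefore choose a nest of compact sets $K_n$ on which all the $\varphi_j$ are continuous and all these series converge uniformly. The formula
\[
\pi_t(x,\cdot)=\sum_je^{-t\lambda_j}\varphi_j(x)\varphi_j
\]
then defines a continuous map from $(0,\infty)\times K_n$ into $L^2(\mu)$.

Take a countable family of bounded continuous functions which determines finite signed measures on $H$. For $F$ in this family and rational $t>0$, the functions $P_tF$ and $x\mapsto\mu(\pi_t(x,\cdot)F)$ are both quasi-continuous versions of $T_tF$. So they agree quasi-everywhere. After shrinking the nest, they agree on $\bigcup_nK_n$ for all such $F$ and $t$. By continuity of the paths, they agree there for all $t>0$. This proves (i) and (ii).

Finally, $\lambda_1\ge1/C_\delta$ by (\ref{poin}), and
\[
\|\pi_t(x,\cdot)-1\|_{L^2(\mu)}\le e^{-\lambda_1(t-1)}\|\pi_1(x,\cdot)\|_{L^2(\mu)},\qquad t\ge1.
\]
The last norm is bounded on $K_n$, which gives (iii).\eop

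\end{document}
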